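\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CalC}{\mathcal C}
\newcommand{\CalH}{\mathcal H}
\newcommand{\tC}{\widetilde{\mathcal C}}
\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\BN}{BN}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title[Torsion and short Turner spectral sequences]
{Torsion in Khovanov homology of links\\ with a short Turner spectral sequence}
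\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K18, 57K10}
\keywords{Khovanov homology, torsion, Turner spectral sequence, Bockstein
spectral sequence, ribbon concordance}

\begin{abstract}
Shumakovitch conjectured that the Bockstein spectral sequence on Khovanov
homology over $\Z_2$ collapses no later than the Turner one. We show that there
is no such bound of any kind: every finite abelian $2$-group is a direct
summand of the Khovanov homology of a link whose Turner spectral sequence
collapses at the second page. The main tool is a construction that removes all
higher Turner differentials while keeping the torsion of reduced homology. It
also shows that the reduced torsion of an arbitrary knot reappears in a ribbon
knot without higher Turner differentials.
\end{abstract}
\maketitle

\section{Introduction}
Khovanov homology~\cite{Kh} associates with a link $L\subset S^3$ a finitely
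generated bigraded abelian group $\CalH(L)$. If one component of $L$ carries a
base point, there is a reduced version $\tH(L)$ as well. Two spectral sequences
have the homology $\CalH_{\Z_2}(L)$ with coefficients in $\Z_2=\Z/2\Z$ as their
first page. One is the Bockstein spectral sequence. It collapses at the $r$-th
page exactly when $\CalH(L)$ has no elements of order $2^r$. The other is due
to Turner~\cite{Tu}. It comes from Bar-Natan's deformation of the Khovanov
complex, and its limit has dimension $2^c$, where $c$ is the number of
components of $L$. Its differentials are denoted by $d_1,d_2,\dots$

\begin{defin}
A link is called {\em T-short} if its Turner spectral sequence collapses at the
second page, that is, if $d_r=0$ for all $r\ge2$.
\end{defin}

A link is {\em $\Z_2$H-thin} if $\CalH_{\Z_2}(L)$ lies on two adjacent
diagonals. Such links are T-short for grading reasons~\cite{Tu}, and they
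include all non-split alternating links~\cite{Lee}. Shumakovitch expressed
$d_1$ as the commutator of the first Bockstein differential with another
operator, and deduced the following.

\begin{thm}[Shumakovitch~\cite{Sh2}]\label{thm:thin}
If $L$ is $\Z_2$H-thin, then $\CalH(L)$ has no elements of order $4$.
\end{thm}

His proof compares the second pages of the two spectral sequences. This led him
to predict that the higher differentials are related algebraically too, and to
make the following precise conjecture.

\begin{conj}[Shumakovitch~\cite{Sh2}]\label{conj:collapse}
For every link, collapse of the Turner spectral sequence at the $r$-th page
implies collapse of the Bockstein spectral sequence at the same page.
\end{conj}

Theorem~\ref{thm:thin} has since been extended to thin regions of Khovanov
homology~\cite{CLSS} and to closed $3$-braids~\cite{Sc}. In the opposite
direction, computer calculations produced torsion of order $2^s$ for
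$s<24$~\cite{MPSWY}, Mukherjee and Sch\"utz obtained all powers of $3$, $5$
and $7$~\cite{MS}, and torsion of every order was recently found
in~\cite{ET}. These works do not address T-short links, which are the natural
setting for an extension of Theorem~\ref{thm:thin}. Our main result is that
the $2$-primary torsion of such links is already arbitrary. Direct summands
are understood without regard to gradings.

\begin{thm}\label{thm:main}
For every finite abelian $2$-group $G$, there is a T-short link $J$ such that
$G$ is a direct summand of $\CalH(J)$.
\end{thm}

If the Turner spectral sequence collapses at the first page, then
$\dim\CalH_{\Z_2}(L)=2^c\le\rk\CalH(L)$ by~\cite{Lee}, and so there is no
$2$-torsion. Hence Conjecture~\ref{conj:collapse} is now decided for each
value of $r$.

\begin{cor}
Conjecture~\ref{conj:collapse} holds for $r=1$ and fails for every $r\ge2$.
\end{cor}

We derive Theorem~\ref{thm:main} from a general statement which says that
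higher Turner differentials can be removed without losing reduced torsion.

\begin{thm}\label{thm:transfer}
Let $L=K\cup F$, where $K$ is a knot carrying the base point and the sublink
$F$ is T-short or empty. Let $G$ be the torsion subgroup of $\tH(L)$. Then for
every $N$ there is a T-short link $J$ such that $G^{\oplus N}$ is a direct
summand of $\CalH(J)$. If $F$ is empty, $J$ can be chosen to be a ribbon knot.
\end{thm}

The link $J$ contains many pairs of long twist regions of opposite signs. The
regions in each pair would cancel, were they not separated by a ribbon band.
The ribbon bands make $J$ T-short. The twist regions fill almost all of its
Khovanov complex with copies of the complex of $L$. We never compute
$\CalH(J)$, but count its cyclic summands asymptotically in the number of
twists.

Two limitations should be stated. The examples in Theorem~\ref{thm:main} have
several components, and we do not obtain knots with this property; see
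Question~\ref{quest:knots}. Nor do we settle Shumakovitch's older
conjecture~\cite{Sh1} that $2$-torsion is absent only for connected sums and
split unions of unknots and Hopf links. That conjecture was proved for knots by
Cheng~\cite{Ch}, and our methods say nothing about the remaining case of links.

Section~\ref{sec:ingreds} collects the tools that we need.
Section~\ref{sec:proofs} proves Theorems~\ref{thm:transfer}
and~\ref{thm:main} assuming two computations, Lemmas~\ref{lem:ring}
and~\ref{lem:twist}. They are carried out in Sections~\ref{sec:ring}
and~\ref{sec:twist}.

\section{Main ingredients and definitions}\label{sec:ingreds}

\subsection{Khovanov and Bar-Natan complexes}
Let $A_h=\Z[h,X]/(X^2-hX)$ be the Frobenius algebra over $\Z[h]$ with
\[
\Delta(1)=1\otimes X+X\otimes1-h\,1\otimes1,\qquad\Delta(X)=X\otimes X.
\]
The cube of resolutions of a diagram $D$ gives a complex $\CalC_h(D)$. We use
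the same notation for the complexes of tangles in the category of dotted
cobordisms~\cite{BN1}. Setting $h=0$ turns $A_h$ into $A=\Z[X]/(X^2)$ and
$\CalC_h(D)$ into the Khovanov complex $\CalC(D)$. Overall grading shifts are
suppressed unless they matter.

The homology $\BN(L)$ of $\CalC_h(D)\otimes\Z_2$ is a finitely generated
graded $\Z_2[h]$-module, and the Turner spectral sequence is that of the
$h$-adic filtration. Thus $d_r\ne0$ if and only if $\BN(L)$ has a summand
$\Z_2[h]/(h^r)$. In other words, {\em $L$ is T-short if and only if $h$
annihilates the torsion submodule of $\BN(L)$.}

A point $p$ on an edge of $D$ defines a chain map $X_p$, multiplication by $X$
on the circle through $p$. If $p$ is the base point, the quotients by the image
of $X_p$ are the reduced complexes $\tC_h(D)$ and $\tC(D)$. If $S$ is a saddle
joining two arcs that contain $p$ and $q$, and $\bar S$ is the reverse saddle,
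then
\begin{equation}\label{eq:saddle}
\bar SS=X_p+X_q-h,\qquad SX_p=SX_q,\qquad X_p\bar S=X_q\bar S.
\end{equation}
Now let $p$ and $p'$ lie on opposite edges at a crossing. The reverse saddle at
this crossing, with appropriate signs, is the sliding homotopy $H$
of~\cite{HN,BS}. It commutes with all the maps $X_q$, and
\begin{equation}\label{eq:slide}
dH+Hd=X_p+X_{p'}-h,\qquad H^2=0,\qquad X_pH=X_{p'}H.
\end{equation}

Orient $D$ and color its regions in the checkerboard fashion. Put
$\varepsilon(p)=1$ if the region to the left of $p$ is black, and
$\varepsilon(p)=-1$ otherwise. This sign changes at every crossing. By
\eqref{eq:slide}, $X_p$ and $X_q$ are homotopic whenever $p$ and $q$ belong to
one component and $\varepsilon(p)=\varepsilon(q)$. On $\CalC(D)$, the homotopy
class of $x_p=\varepsilon(p)X_p$ depends on the component of $p$ only.

The next lemma rests on a known change of variables; see~\cite{ILM} and
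\cite[proof of Lemma~2.1]{Ch}. Let $Q=\Cone(2X\colon A\to A)$. Its homology is
$\Z^2\oplus\Z_2$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item Split unions and connected sums of T-short links are T-short.
\item If $p$ is the base point of $D$, the cone of
$2X_p\colon\CalC(D)\to\CalC(D)$ is homotopy equivalent to
$\tC(D)\otimes_\Z Q$.
\end{enumerate}
\end{lem}
\begin{proof}
On each unmarked circle, use the variable $X-X_p$ in place of $X$. In these
variables, the structure maps are those of the reduced complex with $h$
replaced by $h-2X_p$. Therefore
$\CalC_h(D)\cong\tC_h(D)\otimes_{\Z[h]}A_h$, where $h$ acts on the second
factor as $h-2X$.

Modulo $2$ we get two copies of the reduced complex. So T-shortness can be read
off from the reduced complex at any base point. Reduced complexes multiply
under connected sums, and unreduced ones under split unions. Now (1) follows
from the K\"unneth formula over $\Z_2[h]$.

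Put $Q_h=\Cone(h\colon\Z[h]\to\Z[h])$. The bounded free complexes
$\tC_h(D)\otimes_{\Z[h]}Q_h$ and $\tC(D)\otimes_\Z Q_h$ are both
quasi-isomorphic to $\tC(D)$, on which $h$ acts as zero. Hence they are
homotopy equivalent over $\Z[h]$. Tensoring with $A$ along $h\mapsto-2X$
gives~(2).
\end{proof}

\subsection{Twisted complexes}
Let $W$ be a graded free abelian group of finite rank. Let
$\theta_1,\dots,\theta_m$ be its endomorphisms of degree $1$ such that
$\theta_i\theta_j=-\theta_j\theta_i$ for $i\ne j$. We do not require that
$\theta_i^2=0$. Given points $p_1,\dots,p_m$ on a based diagram $D$, put
\[
\tC(D;W)=\Bigl(\tC(D)\otimes W,\ d+\sum_ix_{p_i}\theta_i\Bigr).
\]
Tensor products obey the Koszul sign rule, so that each $\theta_i$
anticommutes with $d$ and with sliding homotopies. The differential squares to
zero because $x_{p_i}^2=0$. The following is an integral version of Jaeger's
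argument~\cite{Ja} for moving weights along a link.

\begin{lem}\label{lem:invariance}
Moving $p_i$ past a crossing changes $\tC(D;W)$ by an isomorphism of the form
$1\pm H\theta_i$. Consequently, up to homotopy equivalence $\tC(D;W)$ depends
only on the based oriented link, the operators $\theta_i$, and the components
that contain the points $p_i$. Points on the base component can be omitted.
\end{lem}
\begin{proof}
Let $p=p_i$ and $\theta=\varepsilon(p)\theta_i$. Write the differential as
$\partial=d+X_p\theta+\Xi$, where $\Xi$ comes from the other points. Then
$\Xi$ commutes with $H\theta$, and $(H\theta)^2=0$. By \eqref{eq:slide} with
$h=0$,
\[
\partial H\theta-H\theta\partial=(X_p+X_{p'})\theta-2X_pH\theta^2,\qquad
H\theta\,\partial\,H\theta=2X_pH\theta^2.
\]
Hence $(1+H\theta)\partial(1-H\theta)=d-X_{p'}\theta+\Xi$, which proves the
first claim. Two diagrams of a based link with marked points are related by
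such slides and by Reidemeister moves in $S^2$ that avoid all the points. The
homotopy equivalences for these moves, and the accompanying homotopies, commute
with every $x_{p_i}$. So they extend to the twisted complexes. Finally, a point
on the base component can be moved to the base point, where $x_p=0$.
\end{proof}

We write $\tC(L;W)$ from now on. Several points on one component can be
replaced by a single point carrying the sum of their operators.

\subsection{Long twist regions}\label{sec:regions}
Let $\one$ and $e$ be the two crossingless tangles with four ends, and let
$\sigma$ be the crossing with complex $[\one\to e]$. By
\cite[Section~6.2]{Kh} or~\cite{BN2},
\begin{equation}\label{eq:twist}
\CalC_h(\sigma^n)\simeq[\one\to e\to\dots\to e],\qquad
\CalC_h(\sigma^{-n})\simeq[e\to\dots\to e\to\one],
\end{equation}
with $n$ copies of $e$ in each case. The map adjacent to $\one$ is the saddle.
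Starting from that end, the other maps are alternately $X_p-X_q$ and
$X_p+X_q-h$, where $p$ and $q$ lie on the two arcs of $e$.

Let $W_n$ have the basis $w_0,\dots,w_{n-1}$, with $w_i$ in degree $-i$. Put
$\theta w_i=w_{i-1}$ and $\theta'w_i=(-1)^iw_{i-1}$, where $w_{-1}=0$. These two
operators anticommute. For $h=0$, the copies of $e$ in \eqref{eq:twist} form
the complex $e\otimes W_n$ with differential
\begin{equation}\label{eq:sign}
x_p\theta\pm x_q\theta'.
\end{equation}
In the case of $\sigma^n$, the sign here alternates with $n$.

Suppose that $s$ disjoint balls each meet a based link $L$ in the tangle $e$.
Let $L'$ be obtained by replacing these tangles with
$\sigma^{n_1},\dots,\sigma^{n_s}$, and put
$W=W_{|n_1|}\otimes\dots\otimes W_{|n_s|}$. Substituting \eqref{eq:twist} in
every ball, we get a complex homotopy equivalent to $\tC(L')$. Its terms with
$e$ in all the balls form a subquotient complex isomorphic to $\tC(L;W)$. We
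call it the {\em bulk}. The following is clear from \eqref{eq:twist}, with
constants independent of the $n_j$.
\begin{enumerate}
\item[(a)] If all $|n_j|=n$, the whole complex has rank $O(n^s)$, and the same
bound holds in the unreduced case. The terms outside the bulk have total rank
$O(n^{s-1})$.
\item[(b)] If all $n_j\ge n$, the bulk is a subcomplex. Grade it as
$\tC(L;W)$. Then the quotient lies in homological degrees at most
$\mathrm{const}-n$.
\end{enumerate}

\subsection{Counting cyclic summands}
Fix a prime power $m=\ell^a$. For a free complex $(C,d)$ of finite total rank,
let $t_m(C)$ be the number of summands $\Z_m$ in the primary decomposition of
its total homology. Since $C/\ker d$ is free, this is also the number of such
summands in $\coker d$.

\begin{lem}\label{lem:count}
Let $d$ and $d'$ be square integer matrices of the same size with
$\rk(d-d')\le\rho$. Then the numbers of summands $\Z_m$ in $\coker d$ and in
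$\coker d'$ differ by at most $4a\rho$.
\end{lem}
\begin{proof}
Let $\lambda_b(d)$ be the length of $(\coker d)\otimes\Z_{\ell^b}$. The image
of either matrix is contained in the sum of the image of the other and a group
with $\rho$ generators. Thus $|\lambda_b(d)-\lambda_b(d')|\le b\rho$. The
number of summands $\Z_m$ equals $2\lambda_a-\lambda_{a-1}-\lambda_{a+1}$.
\end{proof}

\section{Construction of T-short links with torsion}\label{sec:proofs}

\subsection{Ribbon moves}
We say that $L'$ is obtained from $L$ by a {\em ribbon move} if it is the
result of adding a split unknot $O$ to $L$ and then fusing $O$ to a component
of $L$ along an arbitrary band. The next lemma is close to arguments of
Sarkar~\cite{Sa}.

\begin{lem}\label{lem:ribbon}
Let $L'$ be obtained from $L$ by a ribbon move.
\begin{enumerate}
\item If $L$ is T-short, then so is $L'$.
\item If $p$ lies on the fused component, then the endomorphism $2X_p$ of
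$\CalC(L')$ factors up to homotopy through $\CalC(L\sqcup O)$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose diagrams in which the band is short and flat, and let
$S\colon\CalC_h(L\sqcup O)\to\CalC_h(L')$ be its saddle. The two sides of the
band belong to one component of $L'$. They are antiparallel and border a common
region, so they have the same sign $\varepsilon$. By \eqref{eq:saddle},
$S\bar S$ is homotopic to $2X_u-h$, where $u$ is a point on either side.
Setting $h=0$ gives~(2).

Modulo $2$ we get $S\bar S=h$ on $\BN(L')$. Let $q\in L$ and $q'\in O$ lie at
the ends of the band, and put $Y=X_q+X_{q'}$. Then $Y^2=hY$, and
$SY=0$, $Y\bar S=0$ by \eqref{eq:saddle}. We have
$\BN(L\sqcup O)\cong\BN(L)\otimes A_h$, and $Y$ acts as the sum of $X$ on the
second factor and an endomorphism of the first. So every element is uniquely of
the form $y_0+Yy_1$ with $y_0,y_1\in\BN(L)\otimes1$.

Let $v\in\BN(L')$ be a torsion element and write $\bar Sv=y_0+Yy_1$. Both $y_0$
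and $y_1$ are torsion, so $hy_1=0$. Now $0=Y\bar Sv=Y(y_0+hy_1)$ gives
$y_0=0$. Therefore $hv=S\bar Sv=SYy_1=0$.
\end{proof}

\subsection{Two computations}
Let $E$ be the tangle that consists of two parallel strands and a small ring
encircling them both. The stevedore knot $K_0=6_1$ is obtained from the unknot
by one ribbon move. Let $U$ be a meridian of the band of this move, and put
$B=K_0\cup U$, with the base point on $K_0$. Near $U$, the link $B$ looks
like~$E$.

\begin{lem}\label{lem:ring}
\begin{enumerate}
\item $\CalC_h(E)$ is homotopy equivalent to the direct sum of
$\CalC_h(\sigma^2)$ and $\CalC_h(\sigma^{-2})$, suitably shifted.
\item For any twisted complex of $B$ with marked points on $U$, the homology of
$\tC(B;W)$ has rank at least $\rk W$.
\end{enumerate}
\end{lem}

Let $T$ be the closure of the negative full twist on four strands, with the
braid orientation. Choose a point on each strand. The corresponding operators
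$x_1,\dots,x_4$ make $\CalC(T)$ a complex of modules over
$R=\Z[x_1,\dots,x_4]/(x_1^2,\dots,x_4^2)$. We grade $R$ by $\deg x_i=1$.

\begin{lem}\label{lem:twist}
In the derived category of $R$-modules, $\CalC(T)$ has a direct summand that is
a module $M$ placed in a single homological degree. This module is free over
$\Z$ and has a grading $M=M_0\oplus M_1\oplus M_2$, where $M_0=\Z v$ and $M_1$
is generated by $x_1v,\dots,x_4v$ with the single relation
\[
(x_1+x_2+x_3+x_4)v=0.
\]
\end{lem}

The proofs are given in the last two sections.

\subsection{Proof of Theorem~\ref{thm:transfer}}
\subsubsection*{Step 1: simplifying $L$ by bands}
Consider a crossing that involves a strand of $K$. Attach a band to this strand
just before and just after the crossing, so that it passes on the opposite side
of the other strand. Surgery along the band changes the crossing and creates a
meridian of the other strand. By doing this at suitable crossings, we turn $L$
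into a link $L_0$ that consists of $F$, a split unknot, and several meridians.
Adding a meridian is a connected sum with the Hopf link, so $L_0$ is T-short by
Lemma~\ref{lem:basic}. If $F$ is empty, we instead smooth all crossings of a
diagram of $K$ so that a single circle $L_0$ remains. Smoothing a crossing is a
band surgery too.

In either case, there are $s$ disjoint balls, each meeting $L$ in a tangle $e$
with both arcs on $K$, such that replacing each $e$ by $\one$ gives a T-short
link $L_0$. We may assume that $s\ge1$.

\subsubsection*{Step 2: the links $J_n$}
Work in one of the balls. Let $\alpha$ and $\alpha'$ be the arcs of $e$, and let
$b$ be the straight band between them whose surgery produces $\one$. Add a small
unknot $O$ near $\alpha$ and away from $b$. Choose a band $\beta$ from $\alpha$
to $O$ whose surgery ties $K_0$ in $\alpha$ as in the definition of $B$. By an
isotopy of $\beta$, arrange that it meets $b$ just once, piercing the interior
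of a short segment $b_0$ of $b$. We do all of this inside a smaller ball that
misses $\alpha'$. The circle $\partial b_0$ is then a meridian of $\beta$.

Give $b$ exactly $n$ half-twists on one side of $b_0$ and $-n$ half-twists on
the other. Perform surgery along $b$ and $\beta$. Let $J_n$ be the result of
doing so in all $s$ balls, and let $J_n'$ be the result of doing so in all but
the last ball, where we insert $\one$ instead. Put the base point $p$ on the
arc $\alpha$ of the last ball, next to the foot of $\beta$.

If $\beta$ is omitted, the twists in $b$ cancel, and we get the tangle $\one$
together with a split unknot. Hence $J_n$ is obtained from $L_0$ by $s$
successive ribbon moves, the last of which is applied to $J_n'$. By
Lemma~\ref{lem:ribbon}(1), $J_n$ is T-short. If $F$ is empty, it is a ribbon
knot.

\subsubsection*{Step 3: reduced homology}
Replacing the $2s$ twist regions of $J_n$ by $e$ cuts each band $b$ on both
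sides of $b_0$. The result is $L\#B\#\dots\#B$, with $s$ copies of $B$ summed to
$K$ along $K_0$. The bulk is a twisted complex of this link. Each twist region
contributes one marked point on the base component and one on a copy of $U$. By
Lemma~\ref{lem:invariance}, the former can be omitted, and the bulk is homotopy
equivalent to
\[
\tC(L)\otimes\bigotimes_{j=1}^s\tC(B;W_n\otimes W_n).
\]
By Lemma~\ref{lem:ring}(2), the homology of each of the last $s$ factors has
rank at least $n^2$.

Fix a prime power $m$. Passing from the whole complex to the bulk replaces
$O(n^{2s-1})$ rows and columns of the differential by zeros, according to
\ref{sec:regions}(a). The K\"unneth formula and Lemma~\ref{lem:count} give
\begin{equation}\label{eq:reduced}
t_m\bigl(\tC(J_n)\bigr)\ge t_m\bigl(\tC(L)\bigr)\,n^{2s}-O(n^{2s-1}).
\end{equation}

\subsubsection*{Step 4: unreduced homology}
Let $Z_n$ be the cone of $2X_p$ on $\CalC(J_n)$. By Lemma~\ref{lem:basic}(2),
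$t_m(Z_n)\ge2t_m(\tC(J_n))$. On the other hand, $\CalC(J_n'\sqcup O)$ is
homotopy equivalent to a complex of rank $O(n^{2s-2})$. By
Lemma~\ref{lem:ribbon}(2), $2X_p$ is homotopic to a chain map of rank
$O(n^{2s-2})$. Comparing the cone of this map with that of the zero map, we get
$t_m(Z_n)=2t_m(\CalC(J_n))+O(n^{2s-2})$ from Lemma~\ref{lem:count}.

So \eqref{eq:reduced} also holds with $\CalC(J_n)$ on the left. It follows that
$t_m(\CalC(J_n))\to\infty$ for each of the finitely many $m$ such that $\Z_m$
is a summand of $G$. We take $J=J_n$ with $n$ large.\qed

\subsection{Proof of the main result}
It remains to find links to which Theorem~\ref{thm:transfer} can be applied.
The idea of chaining linear relations between the operators $x_p$ to get large
torsion is due to Mukherjee and Sch\"utz~\cite{MS}; see also~\cite{ET}. We have
to do it in a way that keeps the sublink $F$ T-short.

\begin{prop}\label{prop:source}
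For every $k\ge1$, there is a link $L=K\cup F$, with the base point on a knot
$K$, such that $F$ is T-short and $\Z_{2^k}$ is a direct summand of $\tH(L)$.
\end{prop}
\begin{proof}
Place $k$ copies $T_1,\dots,T_k$ of $T$ in a row, separated by parallel planes.
Denote the components of $T_i$ by $T_i^1,\dots,T_i^4$. Let $L_\infty$ be the
split union of these copies and an unknot $O$ that carries the base point.
Attach the following disjoint bands:
\begin{enumerate}
\item[(i)] a short flat band between the adjacent strands $T_i^1$ and $T_i^2$,
for each $i$;
\item[(ii)] a band from $T_i^3$ to $T_{i+1}^1$ that crosses the plane between
them once and misses the other planes, for each $i<k$;
\item[(iii)] a band from $O$ to each $T_i^4$, and one from $O$ to $T_k^3$.
\end{enumerate}
A neighborhood of each band meets $L_\infty$ in a tangle $e$. Replace it by
$\sigma^n$ or $\sigma^{n+1}$, whichever gives the plus sign in
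\eqref{eq:sign}. Call the result $L$. The bands (iii) fuse $O$, $T_k^3$ and all
the $T_i^4$ into a knot $K$. Let $F$ be the rest of $L$.

Because of the position of the bands (ii), $F$ is a connected sum of links
$F_1,\dots,F_k$. The last of them is made of $T_k^1$, $T_k^2$ and a twisted
band. It is the closure of two perpendicular twist regions, that is, a rational
link. For $i<k$, the link $F_i$ has in addition the component $T_i^3$, which
encircles the first two strands and forms the tangle $E$ with them. Replacing
$E$ by $\sigma^{\pm2}$ gives rational links again. A rational link is either an
unlink or non-split alternating, and so is T-short. By
Lemmas~\ref{lem:ring}(1) and~\ref{lem:basic}(1), $F$ is T-short.

By Lemma~\ref{lem:invariance}, the bulk of $L$ is homotopy equivalent to
$\CalC(T)^{\otimes k}\otimes W$ with the twisted differential. Twisting by $W$
makes sense for any complex of $R^{\otimes k}$-modules. It is additive, and the
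filtration by the degree in $W$ shows that it preserves quasi-isomorphisms. By
Lemma~\ref{lem:twist}, the homology of the twisted complex
$M^{\otimes k}\otimes W$ is thus a direct summand of the homology of the bulk.
In its top degree, this homology is the quotient $\overline M$ of
$M^{\otimes k}$ by the images of $x_p-x_q$, where $p$ and $q$ run over the pairs
of ends of the bands, and $x_p=0$ for $p\in O$. This degree does not depend on
$n$. By \ref{sec:regions}(b), $\overline M$ is a direct summand of $\tH(L)$ when
$n$ is large.

The group $\overline M$ inherits a grading from $M$. Its part of degree one has
a generator $x_i^j$ for each component $T_i^j$, and relations
\[
x_i^1+x_i^2+x_i^3+x_i^4=0,\qquad x_i^1=x_i^2,\qquad x_i^4=0,\qquad
x_i^3=x_{i+1}^1\ \ (i<k),\qquad x_k^3=0.
\]
They reduce to $x_{i+1}^1=-2x_i^1$ for $i<k$ and $2x_k^1=0$. So this part is
$\Z_{2^k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
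For $G=\Z_{2^k}$, apply Theorem~\ref{thm:transfer} to the link from
Proposition~\ref{prop:source}. For a general $G$, take the split union of the
links obtained for its cyclic summands. It is T-short by Lemma~\ref{lem:basic}.
The homology of each factor has positive rank, so the K\"unneth formula shows
that $G$ is a summand.
\end{proof}

\begin{rem}
Theorem~\ref{thm:transfer} applies to odd torsion as well. For instance, the
reduced homology of the $(5,6)$-torus knot contains $\Z_3$ (see~\cite{Tu2}).
Hence there are T-short ribbon knots with arbitrarily many summands $\Z_3$.
\end{rem}

\begin{quest}\label{quest:knots}
Does Theorem~\ref{thm:main} hold for knots?
\end{quest}

By Theorem~\ref{thm:transfer}, it would be enough to have, for each $k$, one
knot with a summand $\Z_{2^k}$ in its reduced homology. No control of the Turner
spectral sequence of that knot is needed.

\section{Proof of Lemma~\ref{lem:ring}}\label{sec:ring}

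\subsection{The splitting}
The tangle $E$ is obtained from the braid $\sigma_2\sigma_1^2\sigma_2$ by
closing its third strand. Let $E_0$ and $E_1$ be the two resolutions of the last
crossing. The complex $\CalC_h(E)$ consists of $\CalC_h(E_0)$ and
$\CalC_h(E_1)$, joined by the saddle $S$ of homological degree $1$. We grade it
by the number of $1$-resolutions.

The tangle $E_0$ is isotopic to $\sigma^2$, and $E_1$ to $\sigma^{-2}$. When
both strands are oriented downwards, the three crossings of $E_0$ are positive
and the three crossings of $E_1$ are negative. By \eqref{eq:twist},
\begin{equation}\label{eq:models}
\begin{aligned}
\CalC_h(E_0)&\simeq[\one\xrightarrow{\,\eta\,}e\xrightarrow{\,\delta\,}e]
&&\text{in degrees }0,1,2,\\
\CalC_h(E_1)&\simeq[e\xrightarrow{\,\delta\,}e\xrightarrow{\,\bar\eta\,}\one]
&&\text{in degrees }2,3,4.
\end{aligned}
\end{equation}
Here $\eta$ and $\bar\eta$ are saddles, and $\delta=X\otimes1-1\otimes X$ lies
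in $\operatorname{End}(e)=A_h\otimes_{\Z[h]}A_h$.

In these models $S$ has two components $f,g\in\operatorname{End}(e)$, which
start in degrees $1$ and $2$, respectively. They satisfy
\[
f\eta=0,\qquad\bar\eta g=0,\qquad\delta(f+g)=0.
\]
Composition with either saddle is the multiplication map
$A_h\otimes A_h\to A_h$, whose kernel is generated by $\delta$. Thus $f$ and $g$
are multiples of $\delta$, and the third equation gives $(f+g)^2=0$. The ring
$A_h\otimes A_h$ embeds in $\Z[h]^4$ by setting each variable $X$ equal to $0$
or $h$, so it has no nilpotents. Therefore $f=-g=\gamma\delta$ for some
$\gamma$. Up to sign, $\gamma$ is a null-homotopy of $S$, acting between the
two copies of $e$ in degree $2$. This proves~(1).

\subsection{The rank estimate}
We may assume that there is a single marked point $u$ on the ring, with operator
$\theta$, and that the base point $p$ lies at an end of the second strand of
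$E$. Replacing $E$ by $E_0$ or $E_1$ turns $B$ into a knot $K_1$ or $K_{-1}$,
where $K_j$ denotes the result of adding $j$ full twists to the ribbon band of
$K_0$. The complex $\tC(B;W)$ consists of $\tC(K_1;W)$ and $\tC(K_{-1};W)$,
joined by $S$.

In both $E_0$ and $E_1$, the point $u$ lies on the strand that contains $p$.
Slide it to $p$ inside the tangle. By Lemma~\ref{lem:invariance}, this untwists
the two complexes by isomorphisms that are products of maps $1\pm H\theta$. The
connecting map becomes
\[
S+\varphi_1\theta+\varphi_2\theta^2+\dotsb.
\]
The sum is finite, and $\varphi_i\colon\CalC(E_0)\to\CalC(E_1)$ is a morphism
of homological degree $1-i$ that is homogeneous in the quantum grading.

This computation is local, and it is valid with $\theta$ a free odd variable.
Hence each $\varphi_i$ commutes up to sign with the differentials of the tangle
complexes, once $X_p$ is set equal to zero. By \eqref{eq:models}, every such map
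of negative degree is null-homotopic. So is $S$, as shown above. Therefore the
connecting map on rational homology is
\[
(\varphi_1)_*\otimes\theta\colon\
\tH_\Q(K_1)\otimes W\longrightarrow\tH_\Q(K_{-1})\otimes W.
\]
If $(\varphi_1)_*$ is not an isomorphism, the kernel or the cokernel of this map
has dimension at least $\rk W$, as required.

Suppose that $(\varphi_1)_*$ is an isomorphism. Let $V_j(t)$ be the Jones
polynomial of $K_j$. Then $V_1=\pm t^aV_{-1}$ for some $a$. Every knot has
$V(1)=1$ and $V'(1)=0$, so $V_1=V_{-1}$. On the other hand, the oriented
smoothing of a crossing in the twisted band is the two-component unlink. The
skein relation then gives $V_{j+1}-1=t^{\pm2}(V_j-1)$, with a sign independent
of $j$ (compare~\cite{Wa}). Since the stevedore knot has $V_0\ne1$, we get
$V_1\ne V_{-1}$. This contradiction proves~(2).\qed

\section{Proof of Lemma~\ref{lem:twist}}\label{sec:twist}

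We work with the mirror image of $T$ and dualize at the end. The extreme
homology of such torus links is known to be related to Springer varieties
(see~\cite{Kh2,Ro,St}). What we need is that it splits off from the complex as
an $R$-module, and we prove this directly.

\subsection{The top homology}
Let $\tau=(\sigma_3\sigma_2\sigma_1)^4$ be the positive full twist. For a tangle
$Z$ with four upper and four lower ends, let $[Z]$ be the Khovanov complex of
the closure of $\tau Z$. We place the complex $[\one\to e_i]$ of $\sigma_i$ in
degrees $0,1$, and the complex $[e_i\to\one]$ of $\sigma_i^{-1}$ in degrees
$-1,0$. Points on the four closing arcs give operators $X_1,\dots,X_4$. We let
$R$ act by $x_i=(-1)^iX_i$, which agrees with our convention for the braid
orientation up to a common sign. Cobordisms between tangles $Z$ induce
$R$-linear chain maps.

Two observations are used repeatedly. First, a turnback between adjacent strands
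slides through $\tau$ and leaves a full twist on the other two strands. Second,
suppose that the closure is oriented so that $j$ strands go up through $\tau$
and $4-j$ go down, and that the strands at each crossing of $Z$ are parallel.
Then exactly $2j(4-j)$ crossings of $\tau$ are negative. So $[Z]$ is the usual
Khovanov complex, shifted up by $2j(4-j)$.

The closure of $\tau\sigma_1^{-1}\sigma_2^{-1}\sigma_3^{-1}$ is the positive
$(3,4)$-torus knot, whose homology lies in degrees $0$ through $5$
(see~\cite[Appendix]{Sh1}). The closure of $\tau\sigma_1^{-1}\sigma_2^{-1}e_3$
is an unknot with $j=1$, so its homology lies in degree $6$. By the exact
sequence of the crossing $\sigma_3^{-1}$, the complex
$[\sigma_1^{-1}\sigma_2^{-1}]$ has no homology above degree~$6$. It is the total
complex of
\[
[e_1e_2]\longrightarrow[e_1]\oplus[e_2]\longrightarrow[\one].
\]

For $Z=e_1e_2$, the closure is the Hopf link. For $Z=e_1$ and $Z=e_2$, it is the
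split union of the Hopf link and an unknot. With $j=2$, all these Hopf links are
negative. Hence the homology of the three complexes lies in degrees $6$ and $8$,
and in degree $8$ it has rank $2$, $4$ and $4$, respectively. We conclude that
$H^i[\one]=0$ for $i>8$, and
\begin{equation}\label{eq:top}
H^8[\one]=\coker\bigl(H^8[e_1e_2]\to H^8[e_1]\oplus H^8[e_2]\bigr).
\end{equation}
In particular, $\rk H^8[\one]\ge6$.

\subsection{The splitting}
Let $\mu_1=\{12,34\}$ and $\mu_2=\{14,23\}$ be the two crossingless matchings of
four points. Let $P_i$ be the crossingless tangle with $\mu_i$ both at the top
and at the bottom. Let $P_{12}$ have $\mu_1$ at the top and $\mu_2$ at the
bottom. There are saddles
\[
P_{12}\longrightarrow P_i\longrightarrow e_i\longrightarrow\one,\qquad i=1,2.
\]
For each $i$, the composite cobordism has Euler characteristic $1$ and a single
boundary circle, so it is a disk. The two composites therefore agree. We obtain
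an $R$-linear chain map
\[
\iota\colon\ P=\Cone\bigl([P_{12}]\to[P_1]\oplus[P_2]\bigr)\longrightarrow[\one].
\]

The closures of $\tau P_1$ and $\tau P_2$ are two-component unlinks, and that of
$\tau P_{12}$ is an unknot. Orienting the closing arcs alternately, we see that
their homology lies in degree $8$, and that $X_a=X_b$ on homology whenever the
arcs $a$ and $b$ belong to one component. Thus the homology modules are cyclic:
\begin{gather*}
H^8[P_1]=R/(X_1-X_2,X_3-X_4)\cdot g_1,\qquad
H^8[P_2]=R/(X_1-X_4,X_2-X_3)\cdot g_2,\\
H^8[P_{12}]=R/(X_1-X_2,X_2-X_3,X_3-X_4)\cdot z.
\end{gather*}
The saddle $P_{12}\to P_i$ changes only one of the two matchings. Pulling the
other one through $\tau$ removes all the crossings, and this isotopy takes place
away from the saddle. So the induced map is the comultiplication. After
adjusting the signs of $g_1$ and $g_2$, the images of $z$ are $(X_1+X_3)g_1$ and
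$(X_1+X_2)g_2$.

The comultiplication is injective. Hence $P$ has homology in degree $8$ only,
where it equals
\[
N=\bigl(H^8[P_1]\oplus H^8[P_2]\bigr)\big/
R\bigl((X_1+X_3)g_1-(X_1+X_2)g_2\bigr).
\]
Grade $N$ by putting $g_1$ and $g_2$ in degree $0$. Then $N_0$, $N_1$ and $N_2$
are free abelian of ranks $2$, $3$ and $1$, and $N_2$ is generated by
$\omega=X_1X_3g_1=X_1X_2g_2$.

The cone of $[P_i]\to[e_i]$ is $[Z]$, where $Z$ is obtained from $e_i$ by
inserting a negative crossing between its two through strands. The closure of
$\tau Z$ is an unlink with $j=1$, and so its homology lies in degree $6$. Thus
$H^8[P_i]\to H^8[e_i]$ is an isomorphism. By \eqref{eq:top},
$\iota_*\colon N\to H^8[\one]$ is onto. Since $N$ is free of rank $6$ and the
target has rank at least $6$, this map is an isomorphism.

It follows that the composition of $\iota$ with the projection of $[\one]$ to
its canonical truncation in degrees $\ge8$ is a quasi-isomorphism. So $N$ is a
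direct summand of $[\one]$ in the derived category of $R$-modules.

\subsection{The dual module}
Define $N_1\to\Z^4$ by sending $y$ to $(c_1,\dots,c_4)$, where
$x_iy=c_i\omega$. On the basis $X_3g_1$, $X_1g_2$, $X_1g_1$ of $N_1$, it takes
the values
\[
(-1,1,0,0),\qquad(0,1,-1,0),\qquad(0,0,-1,1).
\]
So it identifies $N_1$ with the lattice of vectors whose coordinates add up to
zero.

The complex $\CalC(T)$ is the $\Z$-dual of $[\one]$, compatibly with the action
of $R$. Therefore $M=\operatorname{Hom}_\Z(N,\Z)$ is a direct summand of
$\CalC(T)$ in the derived category. Put
$M_i=\operatorname{Hom}_\Z(N_{2-i},\Z)$, and let $v\in M_0$ be dual to $\omega$.
The elements $x_iv$ are the restrictions of the four coordinate functions to the
lattice above. They generate its dual, and the only relation among them is that
their sum vanishes.\qed

\raggedright
\end{document}
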